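# The number of generators of ideals over their associated orders in degree $p$ extensions of local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L/K$ be a separable, totally ramified extension of local fields whose degree is the odd residue characteristic $p$. We give a continued fraction formula for the minimal number of generators of every fractional ideal of $L$ over its associated order, with no restriction on the ramification jump. The known freeness criteria are the cases in which this number is $1$. We also list the free ideals in the almost maximally ramified case, and extend the formula to commutative Hopf–Galois structures of degree $mp$ with $p\nmid m$.

## 1. Introduction

Let $p$ be an odd prime. Let $K$ be a complete discretely valued field with uniformizer $\pi$ and perfect residue field of characteristic $p$. Put $e=v_K(p)$, allowing $e=\infty$. Let $L/K$ be separable and totally ramified of degree $p$. It has a unique Hopf–Galois structure $H$ [Ch], which is the group algebra when $L/K$ is Galois.

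For a fractional ideal $I$ of $L$, let $\mu(I)$ be the minimal number of generators of $I$ over its associated order $\{\alpha\in H:\alpha I\subseteq I\}$. Thus $I$ is free if and only if $\mu(I)=1$. Since $\mu(\mathfrak p_L^h)$ depends only on $h$ modulo $p$, we take $1\le h\le p$. The ring $\mathcal O_L$ corresponds to $h=p$.

The ramification jump $\ell\in\mathbb Z_{(p)}$ is defined by writing the exponent of the different as $(p-1)(\ell+1)$. Let $a\in\{0,\dots,p-1\}$ be its residue modulo $p$. If $a\ne0$, write
$$a/p=[0;a_1,\dots,a_N],\qquad a_N\ge2.$$
Call $L/K$ *almost maximal* if $\ell\ge \frac{pe}{p-1}-1$. Call $\mathfrak p_L^h$ *exceptional* if $L/K$ is almost maximal and $0<a<h$.

### Previous results

**Freeness of $\mathcal O_L$.** For $p$-adic $K$, Gil-Muñoz [G1] proved that $\mathcal O_L$ is free when $a=0$. When $a\neq0$, he proved that freeness is equivalent to $N\le4$ in the almost maximal case and to $N\le2$ otherwise. The cyclic case is due to F. Bertrandias, J.-P. Bertrandias and Ferton [BF, BBF].

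**Freeness of ideals.** After work of Ferton [Fe], Huynh [Hu] and Elder [El], the strongest result for $p$-adic fields is [G2]. It gives a continued fraction criterion for non-exceptional ideals. For exceptional ideals with $h<p$, it shows that freeness is equivalent to the existence of a common minimizer of $p$ integer-valued functions on $\{0,\dots,p-1\}$ [G2, Theorem 1.4].

**Number of generators.** De Smit and Thomas [dST] computed $\mu(\mathcal O_L)$ by continued fractions for cyclic extensions in characteristic $p$. Byott, Childs and Elder [BCE, §3] express $\mu(I)$ as the size of a combinatorially defined set, under a hypothesis that excludes almost maximal extensions. Marklove [Ma] obtained partial results relating that count to continued fractions.

I know of no earlier formula for $\mu$ in the almost maximal case, even for $\mathcal O_L$. This case includes all ramified degree $p$ extensions of $\mathbb Q_p$.

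### New results

For coprime integers $n>q\ge1$, consider the Hirzebruch–Jung expansion
$$\frac nq=[[b_1,\dots,b_s]]=b_1-\cfrac1{b_2-\cfrac1{\ddots}},\qquad b_k\ge2.$$
Put $(u_0,u_1)=(n,q)$ and $(i_0,i_1)=(0,1)$, and define
$$u_{k+1}=b_ku_k-u_{k-1},\qquad i_{k+1}=b_ki_k-i_{k-1}.$$
The $i_k$ strictly increase, and the $u_k$ strictly decrease to $u_s=1$, $u_{s+1}=0$.

An integer $0<\rho<n$ has a *greedy expansion* $\rho=\sum_{k=1}^s d_ku_k$, in which $d_1,d_2,\dots$ are successively taken as large as possible. Let $f$ and $g$ be the first and last indices with $d_k\ne0$, and put $\xi=\sum d_ki_k$. We use two conditions:
$$\xi+i_g\ge n,\tag{1}$$
$$\rho+u_f\ge n.\tag{2}$$

**Theorem A.** *If $a=0$, every ideal is free. Suppose $a\ne0$, and put*
$$(n,q)=\begin{cases}(p,\ p-a)&\text{if $\mathfrak p_L^h$ is not exceptional},\\ (a,\ p\bmod a)&\text{if $\mathfrak p_L^h$ is exceptional},\end{cases}\qquad \rho=(a-h)\bmod n.$$
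*If $\rho=0$, then $\mu(\mathfrak p_L^h)=1$. Otherwise*
$$\boxed{\ \mu(\mathfrak p_L^h)=1+\sum_{k\notin\Delta}d_k\ }$$
*where the set $\Delta$ consists of $g$ if (1) holds, together with $f$ if the ideal is exceptional and (2) holds.*

For the ring of integers the formula takes a form that explains the thresholds $N\le2$ and $N\le4$.

**Theorem B.** *If $a\ne0$, then*
$$\mu(\mathcal O_L)=\begin{cases}1+a_2+a_4+a_6+\cdots&\text{if $L/K$ is not almost maximal},\\ 1+a_4+a_6+\cdots&\text{if $L/K$ is almost maximal},\end{cases}$$
*where only indices less than $N$ occur. In the second case $\mu(\mathcal O_L)\le\max(1,(p-1)/6)$. For every prime $p\equiv1\pmod 6$ with $p\geq13$, equality holds for the extension of $\mathbb Q_p$ defined by $X^p+pX^{(p+2)/3}+p$.*

For cyclic extensions in characteristic $p$, the first line is the formula of [dST]. The second line is new.

Next we solve the common minimizer condition of [G2]. For $0<w<a$ and $0\le X<a$, put
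$$E_w(X)=\begin{cases}\left\{0,1,\dots,\left\lfloor\frac{a+X}{2(a-w)}\right\rfloor\right\}&\text{if $2w>a$ and $X<a-w$},\\[4pt] \left\{0,\left\lfloor\frac{a-1-X}{w}\right\rfloor\right\}&\text{otherwise}.\end{cases}$$

**Theorem C.** *Let $\mathfrak p_L^h$ be exceptional. If $a=1$, it is free. If $a\ge2$, let $q$ and $\kappa$ be the least positive residues of $p$ and $p^{-1}$ modulo $a$. Then $\mathfrak p_L^h$ is free if and only if*
$$h\equiv-pX-Y\pmod a$$
*for some $0\le X,Y<a$ with $X\in E_q(Y)$ and $Y\in E_\kappa(X)$. For $N\ge7$ these conditions on $X,Y$ are equivalent to*
$$\begin{cases}X\in\{0,a_2\}&(a_2\ge2),\\ 0\le X\le (a_3+1)/2&(a_2=1),\end{cases}\qquad\quad\begin{cases}Y\in\{0,a_N\}&(N\text{ even}),\\ 0\le Y\le a_N/2&(N\text{ odd}).\end{cases}$$

Finally we pass beyond prime degree. Tame extensions with commutative Hopf–Galois structures were studied by Truman [Tr].

**Theorem D.** *Let $F/K$ be separable and wildly ramified of degree $mp$, with $p\nmid m$, and let $\mathcal H$ be a commutative Hopf–Galois structure on it. Then $F=L\otimes_KL'$ and $\mathcal H=H\otimes_KH'$, where $(L,H)$ is as above and $L'/K$ is $H'$-Galois of degree $m$.*

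*The algebra $H'$ is a product of fields $K_j$. Put $e_j=e(K_j/K)$, and choose $z_j\neq 0$ in the $K_j$-component of $L'$. Each $LK_j/K_j$ is totally ramified of degree $p$ with jump $e_j\ell$, and for all $h\in\mathbb Z$,*
$$\mu(\mathfrak p_F^h)=\max_j\mu\big(\mathfrak p_{LK_j}^{h_j}\big),\qquad h_j=\left\lceil\frac{p\,e_j\,(h-v_F(z_j))}{e(F/K)}\right\rceil .$$
*Each term on the right is given by Theorem A. In particular, for a totally ramified abelian $F/K$ with its classical structure,*
$$\mu(\mathfrak p_F^h)=\max_{0\le j<m}\mu\big(\mathfrak p_L^{\lceil (h-jp)/m\rceil}\big).$$

**Example.** For $X^{13}+13X^5+13$ over $\mathbb Q_{13}$ we have $a=8$. The relevant expansions are $13/5=[[3,3,2]]$ and $8/5=[[2,3,2]]$. For $h=1,\dots,13$, Theorem A gives
$$\mu(\mathfrak p_L^h)=3,\,2,\,2,\,3,\,2,\,2,\,1,\,1,\,2,\,1,\,1,\,3,\,2.$$

As in [dST], we count generators using a monomial basis. The main new steps are Lemma 2, which identifies the redundant generators, and the passage from modulus $p$ to modulus $a$ in Proposition 5.

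## 2. Staircases

Fix integers $0\le q,\rho<n$ with $\gcd(q,n)=1$. Put
$$\Lambda=\{(x,y)\in\mathbb Z^2:qx+y\equiv0\bmod n\},\qquad C=\{(x,y)\in\mathbb Z_{\ge0}^2:qx+y\equiv\rho\bmod n\}.$$
We call $x$ the *abscissa* and $y$ the *height*. The set $S=C\cap[0,n)^2$ has one point in each row and each column. Write
$$B(\alpha,\beta)=\{(x,y)\in S:x<\alpha,\ y<\beta\}.$$

The *staircase* $\Sigma\subseteq S$ is the set of minimal points of $C$ for the componentwise order. We list it from left to right, so it starts at $(0,\rho)$ and descends to height $0$. A *step* joins two consecutive points, and a *run* is a maximal sequence of steps with the same vector. If $\rho=0$, then $\Sigma$ is a single point. For the rest of this section assume $\rho>0$.

The first lemma is familiar from the theory of cyclic quotient singularities, where the greedy expansion was used by Wunram [Wu].

**Lemma 1.** *The steps of $\Sigma$ are $d_1$ copies of $(i_1,-u_1)$, then $d_2$ copies of $(i_2,-u_2)$, and so on. In particular, $\Sigma$ ends at $(\xi,0)$.*

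*Proof.* Take a point of $\Sigma$ of height $y$, with $u_k\le y<u_{k-1}$ and $1\le k\le s$. The next step is the vector $(i,-u)\in\Lambda$ with $0<u\le y$ and least $i>0$. The vector $(i_k,-u_k)$ is a candidate, so it suffices to show $i\ge i_k$.

By the recurrence, $(i_{k-1},-u_{k-1})$ and $(i_k,-u_k)$ form a basis of $\Lambda$. Write $(i,u)=\alpha(i_{k-1},u_{k-1})+\beta(i_k,u_k)$. If $\beta\le0$, then $i>0$ forces $\alpha+\beta\ge1$, so $u\ge u_{k-1}$, which is impossible. Hence $\beta\ge1$. If $\alpha\ge0$, then $i\ge i_k$. If $\alpha<0$, then $u>0$ forces $\alpha+\beta\ge1$, and again $i\ge i_k$. ∎

Let $P,Q\in S$ with $Q-P=(i,-u)$ and $i,u>0$. Call the pair $(P,Q)$ *forward* if $B(n-i,u)=\emptyset$, and *backward* if $B(i,n-u)=\emptyset$.

**Lemma 2.**

1. *A point $Q\in\Sigma$ belongs to a forward pair $(P,Q)$ in $\Sigma$ if and only if (1) holds and $Q$ is the end of a step of the last run. One may then take $P$ to be the predecessor of $Q$.*
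2. *A point $P\in\Sigma$ belongs to a backward pair $(P,Q)$ in $\Sigma$ if and only if (2) holds and $P$ is the start of a step of the first run. One may then take $Q$ to be the successor of $P$.*

*Proof.* Exchanging the coordinates replaces $(n,q,\rho)$ by $(n,q^{-1}\bmod n,\xi)$ and exchanges the two statements. So we prove only the first.

Every point of $C$ of height less than $u_g$ has abscissa at least $\xi$. Hence (1) implies $B(n-i_g,u_g)=\emptyset$, and then every step of the last run is forward.

Conversely, let $(P,Q)$ be a forward pair in $\Sigma$, with $Q-P=(i,-u)$. Let
$$R=(X,Y)=(\xi-d_gi_g,\ d_gu_g)$$
be the start of the last run. We claim that $X<i_g$. Otherwise $R$ has a predecessor $R+(-i_k,u_k)$ with $k<g$. The point $R+(-i_g,u_g)\in C$ is smaller than this predecessor, a contradiction.

*Case $u>Y$.* Since $R\notin B(n-i,u)$, we have $X+i\ge n$. As $i\le\xi$ and $X<i_g$, condition (1) follows. The abscissa of $Q$ is at least
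$$i\ge n-X>\xi-X\ge i_g>X,$$
so $Q$ comes after $R$.

*Case $u\le Y$.* The point $R+(i,-u)$ lies in $C$, so it dominates a point of $\Sigma$. That point is lower than $R$, so it equals $R+j(i_g,-u_g)$ with $1\le j\le d_g$. Thus $ji_g\le i$ and $u\le ju_g$.

Suppose there are $j'$ steps from $P$ to $Q$. Then $i\le j'i_g$ and $u\ge j'u_g$, with equality only if all these steps belong to the last run. It follows that $j\le j'\le j$. So all these steps belong to the last run, and $(i,u)=j(i_g,u_g)$.

The staircase point $(\xi-(j-1)i_g,\ (j-1)u_g)$ has height less than $u$. Its abscissa is therefore at least $n-ji_g$, which is (1). ∎

## 3. A monomial model

The operator $\Psi$ below comes from [TO, Ch, El], and its equation was exploited in [G1]. We recall the construction in the generality needed.

Let $\widetilde L$ be the normal closure of $L/K$. Its Galois group embeds in $S_p$, so its wild inertia subgroup $J=\langle\sigma\rangle$ has order $p$. Put $G'=\operatorname{Gal}(\widetilde L/L)$, $M=\widetilde L^J$ and $r=e(M/K)$. Then $H=M[J]^{G'}$ by [GP]. If $t$ is the jump of the cyclic extension $\widetilde L/M$, transitivity of the different gives $\ell=t/r$.

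We use two standard facts about cyclic extensions of degree $p$ [FV, Ch. III, §§1–2]:

* $v_{\widetilde L}((\sigma-1)z)\ge v_{\widetilde L}(z)+t$, with equality if $p\nmid v_{\widetilde L}(z)$;
* $t\le p\,v_M(p)/(p-1)$, with equality if and only if $p\mid t$.

Let $\omega$ be the Teichmüller character, and put
$$\psi=-\sum_{j=1}^{p-1}\omega(j)^{-1}\sigma^j=(\sigma-1)\Big(-\sum_{j=1}^{p-1}\omega(j)^{-1}(1+\sigma+\dots+\sigma^{j-1})\Big)\in\mathbb Z_p[J].$$
The last factor has augmentation $1$ modulo $p$. It is therefore a unit of $\mathbb Z_p[J]$, and preserves valuations on $\widetilde L$.

In $\mathbb Q_p[J]=\mathbb Q_p\times\mathbb Q_p(\zeta_p)$, the first component of $\psi$ is $0$. The second is a uniformizer on which the Galois group acts by $\omega$. Hence $\psi^p=\varepsilon p\psi$ with $\varepsilon\in\mathbb Z_p^\times$.

Conjugation by $G'$ multiplies $\psi$ by a character of order dividing $p-1$. By Hilbert 90, some $\gamma\in M^\times$ transforms by the same character. Then $\Psi=\psi/\gamma$ lies in $H$, and
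$$\Psi^p=\lambda\Psi,\qquad\lambda=\varepsilon p\gamma^{1-p}\in K.$$
If $z\in L$ and $p\nmid v_L(z)$, then $\Psi$ raises $v_L(z)$ by exactly $(t-pv_M(\gamma))/r$. This is an integer congruent to $a$ modulo $p$. After multiplying $\gamma$ by a power of $\pi$, we obtain
$$v_L(\Psi z)\ge v_L(z)+a,\quad\text{with equality if }p\nmid v_L(z).\tag{3}$$
With this normalization,
$$c:=pe-(p-1)\ell=p\,v_K(\lambda)-(p-1)a.$$

If $a=0$, then $c=0$ and $\lambda$ is a unit. So $\mathcal O_K[\Psi]\cong\mathcal O_K[X]/(X^p-\lambda X)$ is étale, and is the maximal order of $H$. By (3) it preserves every ideal, so every ideal is free.

From now until the end of §6, assume $a\ne0$. Then $c>0$, and $c\equiv a\pmod p$ if $c$ is finite. Thus $c=a$ if $L/K$ is almost maximal, and $c\ge p+a$ otherwise.

Let $I=\mathfrak p_L^h$, let $\mathfrak A$ be its associated order, and put $\rho_0=(a-h)\bmod p$. If $I$ is exceptional, then $c=a\le\rho_0$. Otherwise $c>\rho_0$. Let $S_0$ and $B_0$ be the sets of §2 for the triple $(p,p-a,\rho_0)$.

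Choose $\theta\in L$ with $v_L(\theta)=a$. By (3), $v_L(\Psi^x\theta)=(x+1)a$ for $0\le x<p$. For such $x$ and any integer $y\equiv\rho_0+ax\pmod p$, let $\theta(x,y)$ be the element $\pi^k\Psi^x\theta$ of valuation $h+y$. The elements $\theta(P)$, $P\in S_0$, have valuations $h,\dots,h+p-1$, so they form an $\mathcal O_K$-basis of $I$.

A *monomial* is an element $T(i,u)=\pi^k\Psi^i$, where $0\le i<p$ and $ai+pk=-u$. Up to a unit of $\mathcal O_K$,
$$T(i,u)\,\theta(x,y)=\begin{cases}\theta(x+i,\ y-u)&\text{if }x+i<p,\\ \theta(x+i-p+1,\ y-u+c)&\text{if }x+i\ge p.\end{cases}\tag{4}$$
The second line means $0$ if $c=\infty$.

The next lemma is a form of [G2, Theorem 1.5].

**Lemma 3.** *The order $\mathfrak A$ is spanned over $\mathcal O_K$ by the monomials it contains. Moreover, $T(i,u)\in\mathfrak A$ if and only if $u\le c$ and $B_0(p-i,u)=\emptyset$. In that case $u\le\rho_0$.*

*Proof.* Let $\sum_{i<p}\alpha_i\Psi^i\in\mathfrak A$. Applying it to $\theta(0,\rho_0)$ shows that $\alpha_0\in\mathcal O_K$, so we may subtract $\alpha_0$. By (4), the remaining terms send any one basis element to multiples of distinct basis elements. Hence each term preserves $I$.

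The stated conditions on $T(i,u)$ are sufficient by (4). The box condition is necessary by the first line of (4). Applying $T(i,u)$ to the basis element of height $0$ shows that $u\le c$ is necessary. Finally, $(0,\rho_0)\notin B_0(p-i,u)$ gives $u\le\rho_0$. ∎

If $I$ is not exceptional, put $S_*=S_0$. If it is exceptional, put $S_*=\{(x,y)\in S_0:x\ge1\}$. Let $I_*$ be the $\mathcal O_K$-span of the $\theta(P)$ with $P\in S_*$.

In the exceptional case, the idempotent $\epsilon=\Psi^{p-1}/\lambda$ is a unit multiple of $T(p-1,a)$. It lies in $\mathfrak A$ by Lemma 3, since $c=a\le\rho_0$. Hence $\mathfrak A=\epsilon\mathfrak A\times(1-\epsilon)\mathfrak A$. We have $\epsilon I=I_*$, and $(1-\epsilon)I$ has $\mathcal O_K$-rank one. In both cases, therefore, $\mu(I)$ is the minimal number of generators of the $\mathfrak A$-module $I_*$.

For $P,Q\in S_*$, write $P\to Q$ if some monomial in $\mathfrak A$ sends $\theta(P)$ to an $\mathcal O_K^\times$-multiple of $\theta(Q)$. We then say that $Q$ is *reached* from $P$. This relation is reflexive and transitive. By Lemma 3, it holds whenever $P\le Q$ componentwise.

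**Lemma 4.** *Suppose every point of $S_*$ is reached from a point of $Z\subseteq S_*$. Suppose also that either $|Z|=1$, or no point of $Z$ is reached from another point of $S_*$. Then $\mu(I)=|Z|$.*

*Proof.* The $\theta(P)$ with $P\in Z$ generate $I_*$. This gives $\mu(I)\le|Z|$ and settles the case $|Z|=1$.

In the other case, $I'=\pi I_*+\sum_{P\in S_*\setminus Z}\mathcal O_K\theta(P)$ is an $\mathfrak A$-submodule. The quotient $V=I_*/I'$ has dimension $|Z|$ over $\mathcal O_K/\pi$. It suffices to show that each $T(i,u)\in\mathfrak A$ acts on $V$ as a scalar.

This is clear for $i=0$. For $1\le i\le p-2$ the monomial changes every abscissa, so it kills $V$. For $i=p-1$, it multiplies all $\theta(x,y)$ with $x\ge1$ by one scalar, of $L$-valuation $c-u$. This settles the exceptional case. In the non-exceptional case $c-u\ge c-\rho_0>0$, and the monomial moves abscissa $0$ to $p-1$, so it kills $V$. ∎

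## 4. Proof of Theorem A

Let $(n,q,\rho)$ be as in Theorem A, and let $S,B,\Sigma$ be the corresponding sets of §2.

**Proposition 5.** *The staircase $\Sigma$ can be identified with a subset of $S_*$ so that the following hold.*

*(a) Every point of $S_*$ is reached from a point of $\Sigma$.*

*(b) A point of $\Sigma$ that is reached from another point of $S_*$ is reached from another point of $\Sigma$.*

*(c) Let $P$ precede $Q$ in $\Sigma$. Then $P\to Q$ if and only if $(P,Q)$ is forward. Also, $Q\to P$ if and only if $I$ is exceptional and $(P,Q)$ is backward.*

*Proof.* **Non-exceptional case.** Here $S=S_0=S_*$, and (a) is clear.

We show that a point $Q=(x',y')\in\Sigma$ cannot be reached through the second line of (4). Suppose that it is, by means of $T(i,u)\in\mathfrak A$. Then $x'\ge1$ and $y'\ge c-u$. Also $y'<a$, since otherwise $(x'-1,y'-a)$ contradicts the minimality of $Q$. As $u\le\rho_0<p$, we get $c<p+a$. Hence $c=a>\rho_0$.

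Now $a-u\le y'\le\rho_0$ gives $0\le u+\rho_0-a<u$. Since $u\equiv-ai\pmod p$, it follows that
$$(p-1-i,\ u+\rho_0-a)\in B_0(p-i,u).$$
This contradicts Lemma 3.

So if $W\to Q\in\Sigma$ and $W\ne Q$, then $W$ lies to the left of $Q$. Any $P\in\Sigma$ with $P\le W$ then satisfies $P\neq Q$ and $P\to Q$, which proves (b). Statement (c) now follows from Lemma 3, because differences of heights in $\Sigma$ are at most $\rho_0<c$.

**Exceptional case.** Now $n=c=a$ and $\rho_0=p+a-h\ge a$. Call a point of $S_0$ *low* if its height is less than $a$. There are $a$ low points, and all lie in $S_*$.

Let $(x,y)\in S_*$ with $y\ge a$. Then $\theta(x,y)=\Psi\theta(x-1,y-a)$. If $x=1$, this is also a unit multiple of $\Psi\theta(p-1,\rho_0-a)$. So $(x,y)$ is reached from a lower point of $S_*$, and by induction from a low point. Moreover, $\theta(x,y)$ lies in the $\mathfrak A$-module $\Psi I\subseteq\mathfrak p_L^{h+a}$, so no low point is reached from $(x,y)$. It therefore suffices to work with low points.

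For a low point define
$$\phi(x,y)=(z,y),\qquad\text{where}\quad\rho_0+ax=y+(z+1)p.\tag{5}$$
Since $0<\rho_0+ax-y<(a+1)p$, we have $0\le z<a$. Reducing (5) modulo $a$ gives $qz+y\equiv\rho\pmod a$. Thus $\phi$ is a bijection from the low points onto $S$. For two low points, the coordinate differences satisfy $a\,\delta x=p\,\delta z+\delta y$ with $|\delta y|<a$. So $\phi$ preserves heights and left-to-right order. We identify $\Sigma$ with $\phi^{-1}(\Sigma)$.

For integers $\alpha,\beta,\alpha'$ we claim that
$$0<\beta\le a,\quad a\alpha-\beta=p\alpha'\quad\Longrightarrow\quad\phi\big(B_0(\alpha,\beta)\big)=B(\alpha',\beta).\tag{6}$$
Indeed, for a point with $y<\beta$, equation (5) gives
$$a(x-\alpha)=p(z-\alpha')+(p-\rho_0)-(\beta-y).$$
The right side is negative if $z<\alpha'$, and is greater than $-a$ if $z\ge\alpha'$. Hence $x<\alpha$ if and only if $z<\alpha'$.

Let $P,Q$ be low, with $Q-P=(i,-u)$ and $i>0$. By (4), the only monomial carrying $\theta(P)$ to a unit multiple of $\theta(Q)$ is $T(i,u)$. The only one in the opposite direction is $T(p-1-i,a-u)$.

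If $u<0$, then $P\to Q$. But $Q\not\to P$, because $a-u>c$. The first fact gives (a). For (b), let $W\to Q\in\Sigma$ with $W\ne Q$, and choose $P\in\Sigma$ with $P\le W$. Then $P\to Q$, and the second fact shows that $P\ne Q$.

If $u>0$, write $\phi(Q)-\phi(P)=(j,-u)$, so that $ai+u=pj$. Then
$$a(p-i)-u=p(a-j),\qquad a(i+1)-(a-u)=pj.$$
Since $0<u<a$, Lemma 3 and (6) give
$$P\to Q\iff B_0(p-i,u)=\emptyset\iff B(a-j,u)=\emptyset,$$
$$Q\to P\iff B_0(i+1,a-u)=\emptyset\iff B(j,a-u)=\emptyset.$$
This proves (c). ∎

We now prove Theorem A for $a\ne0$. If $\rho=0$, then $\Sigma$ is one point and $\mu(I)=1$. Let $\rho>0$. By Proposition 5 and Lemma 2, the points of $\Sigma$ reached from other points of $S_*$ are exactly:

* the ends of the $d_g$ steps of the last run, if (1) holds;
* the starts of the $d_f$ steps of the first run, if $I$ is exceptional and (2) holds.

Points of the first kind are reached from their predecessors, and points of the second kind from their successors.

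If $f=g$ and both kinds occur, all points of $\Sigma$ reach one another. Then $\mu(I)=1$, as the formula asserts.

Otherwise, let $Z$ be the set of remaining points of $\Sigma$. It contains the start of the last run if the first kind occurs, and the end of the first run if the second kind occurs. So every point is reached from $Z$. Lemmas 1 and 4 give
$$\mu(I)=|Z|=1+\sum_{k\notin\Delta}d_k.\qquad∎$$

## 5. Proof of Theorem B

Take $h=p$. The ideal is exceptional exactly when $L/K$ is almost maximal. If $n=1$, then $N=1$ and $\mu=1$. Otherwise $\rho=n-q=u_0-u_1$ in both cases. The identity
$$u_{k-1}-u_k=(b_k-2)u_k+(u_k-u_{k+1})$$
shows that $d_k=b_k-2$ for $k<s$, and $d_s=b_s-1$. Thus $g=s$.

From $q\xi\equiv-q\pmod n$ we get $\xi=n-1$, so (1) holds. Condition (2) holds if and only if $f=1$, that is, $d_1\ne0$. Hence
$$\mu(\mathcal O_L)=\begin{cases}1+\sum_{1\le k<s}(b_k-2)&\text{if $L/K$ is not almost maximal},\\[2pt] 1+\sum_{1<k<s}(b_k-2)&\text{if $L/K$ is almost maximal}.\end{cases}\tag{7}$$

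Write $2^{(k)}$ for a string of $k$ twos. Induction gives $[[2^{(k)},x+1]]=1+1/(k+1/x)$. It follows that $[b;d,x]=[[b+1,2^{(d-1)},x+1]]$. Both identities allow $x=\infty$. Applying them repeatedly yields
$$\frac p{p-a}=[[2^{(a_1-1)},\,a_2+2,\,2^{(a_3-1)},\,a_4+2,\,2^{(a_5-1)},\dots]],$$
$$\frac a{p\bmod a}=[a_2;a_3,\dots,a_N]=[[a_2+1,\,2^{(a_3-1)},\,a_4+2,\,2^{(a_5-1)},\dots]].$$
Each string stops at the block involving $a_N$. If $N$ is even, its last entry is decreased by $1$. If $N$ is odd, its last block is nonempty because $a_N\ge2$. Substituting in (7) proves the two formulas.

Now let $L/K$ be almost maximal with $\mu=\mu(\mathcal O_L)>1$, so that $N\ge5$. Let $Q_k$ be the denominators of the convergents of $a/p$, and let $2j$ be the largest even integer less than $N$. Since $Q_2\ge2$ and $Q_3\ge3$,
$$Q_{2j}\ge2+3(a_4+a_6+\dots+a_{2j})=3\mu-1.$$
Therefore $p=Q_N\ge2Q_{N-1}+Q_{N-2}\ge6\mu+1$.

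Finally let $p=6k+7$ with $k\ge1$. The Eisenstein polynomial $X^p+pX^{2k+3}+p$ gives different exponent $p+2k+2$. So $\ell=(2k+3)/(p-1)$, the extension is almost maximal, and $a=4k+4$. Then $a/p=[0;1,1,1,k,2]$, and $\mu=k+1=(p-1)/6$. ∎

## 6. Proof of Theorem C

The case $a=1$ is immediate from Theorem A. Let $n=a\ge2$ and put $\kappa'=n-\kappa$. Both $(\kappa,-1)$ and $(\kappa',1)$ lie in $\Lambda$.

**Lemma 6.** *Let $R=(X,Y)\in S$ with $Y\ge1$. Then $Y\in E_\kappa(X)$ if and only if $\rho>0$, $R$ is a point of the last run of $\Sigma$, and (1) holds.*

*Proof.* Consider the conditions
$$\text{(I)}\quad X+Y\kappa<n\le X+(Y+1)\kappa,\qquad\qquad\text{(II)}\quad X<\kappa'\ \text{ and }\ 2Y\kappa'\le n+X.$$
Both imply $X<\kappa'$, and they coincide for $Y=1$. For $Y\ge2$, (I) implies $2\kappa<n$ and (II) implies $2\kappa>n$. Thus $Y\in E_\kappa(X)$ if and only if (I) or (II) holds.

Under (I), the points of $S$ lower than $R$ are $R+j(\kappa,-1)$ for $1\le j\le Y$. So $R$ is on the last run, and (1) holds.

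Under (II), the points lower than $R$ are $(n+X-j\kappa',\,Y-j)$ for $1\le j\le Y$. Their abscissae exceed $X$, and the smallest is $\xi=n+X-Y\kappa'$. So $R$ is the penultimate point of $\Sigma$, we have $i_g=n-Y\kappa'$, and (1) holds.

Conversely, suppose $R$ is on the last run and (1) holds. If $u_g=1$, then $i_g=\kappa$, which gives (I).

If $u_g\ge2$, then $\xi<\kappa$, since otherwise $(\xi-\kappa,1)\in\Sigma$. By (1),
$$\kappa'<n-\xi\le i_g\le\xi.$$
The points of $S$ at heights $0,1,2,\dots$ have abscissae $\xi,\xi+\kappa',\xi+2\kappa',\dots$ modulo $n$. Let $j$ be least with $\xi+j\kappa'\ge n$. The point at height $j$ has abscissa $\xi+j\kappa'-n<\kappa'<\xi$, so it is the penultimate point of $\Sigma$. Its abscissa is less than $i_g$, so the last run has one step and this point is $R$. Thus $X<\kappa'$ and $i_g=n-Y\kappa'$, and (1) becomes (II). ∎

By Theorem A, the ideal is free in exactly three situations: $\rho=0$; there is one run and (1) or (2) holds; or there are two runs and both hold. Equivalently, there is a point $R=(X,Y)\in S$ with both of the following properties:

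* $Y=0$, or $R$ is on the last run and (1) holds;
* $X=0$, or $R$ is on the first run and (2) holds.

By Lemma 6 and its version with the coordinates exchanged, these say that $Y\in E_\kappa(X)$ and $X\in E_q(Y)$. The condition $R\in S$ says that $h\equiv-pX-Y\pmod a$. This proves the first assertion.

Now let $N\ge7$. Let $r_0=p$, $r_1=a$, $r_2=q,\dots,r_N=1$ be the Euclidean remainders. Let $D_k$ be the denominator of $[0;a_2,\dots,a_k]$. Then
$$a=a_ND_{N-1}+D_{N-2},\qquad qD_{N-1}\equiv(-1)^N\pmod a.$$
So $\kappa=D_{N-1}<a/2$ for even $N$, and $\kappa'=D_{N-1}<a/2$ for odd $N$. It follows that all elements of $E_\kappa(X)$ are at most $a_N$. Since $D_{N-3}\le D_{N-1}-D_{N-2}$, it also follows that for $X<D_{N-3}$ the set $E_\kappa(X)$ is the stated set of values of $Y$.

If $a_2\ge2$, then $a=a_2q+r_3$. If $a_2=1$, then $a-q=r_3$ and $a=(a_3+1)r_3+r_4$. In both cases all elements of $E_q(Y)$ are at most $D_3=a_2a_3+1$. Since $r_5\le r_3-r_4$, for $Y<r_5$ the set $E_q(Y)$ is the stated set of values of $X$.

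For $N\ge7$ we have $D_3<D_{N-3}$ and $a_N=r_{N-1}<r_5$. The restrictions $X<D_{N-3}$ and $Y<r_5$ therefore hold automatically under either description, so the two descriptions agree. ∎

## 7. Proof of Theorem D

Let $\Omega$ be a separable closure of $K$, let $\Gamma=\operatorname{Gal}(\Omega/K)$, and let $\mathcal X=\operatorname{Hom}_K(F,\Omega)$. Then $\Omega\otimes F$ is the algebra of functions $\mathcal X\to\Omega$. By [GP], $\Omega\otimes\mathcal H=\Omega[A]$ for a regular permutation group $A$ of $\mathcal X$ normalized by $\Gamma$.

Since $\mathcal H$ is commutative, $A=A_p\times A'$ with characteristic factors of orders $p$ and $m$. The bijection
$$\mathcal X\longrightarrow\mathcal X/A'\times\mathcal X/A_p$$
respects the actions of $\Gamma$ and $A$. Galois descent gives $F=L\otimes L'$ and $\mathcal H=H\otimes H'$. As $L'/K$ is tame and $F/K$ is wild, $L/K$ is totally ramified.

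The algebra $H'$ is étale, and its factors $K_j$ correspond to the $\Gamma$-orbits of characters of $A'$. Wild inertia fixes $\mathcal X/A_p$, hence acts trivially on $A'$. It also fixes the $m$-th roots of unity. So each $K_j/K$ is tame.

Consequently $L\otimes K_j=LK_j$ is a field, totally ramified of degree $p$ over $K_j$. Its jump is $e_j\ell$ by transitivity of the different.

The $H'$-module $L'$ is free of rank one, as one sees over $\Omega$. Letting $L$ act by multiplication and $K_j$ act through $H'$, we get
$$F=\bigoplus_j(L\otimes K_j)\cdot z_j,\qquad\mathcal H=\prod_jH\otimes K_j.$$
Let $v$ denote the extension of $v_K$ to algebraic extensions of $K$. We claim that for $w_j\in LK_j$,
$$v\Big(\sum_jw_j\cdot z_j\Big)=\min_j\big(v(w_j)+v(z_j)\big).\tag{8}$$

Extend $v$ to $\Omega$-valued functions by taking the minimum over their values. On $F$ this agrees with the original $v$. The idempotents $\epsilon_\chi\in\Omega[A']$ of the characters $\chi$ have integral coefficients, because $p\nmid m$. Hence every function $w$ satisfies $v(w)=\min_\chi v(\epsilon_\chi w)$.

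A character $\chi$ in the orbit of $K_j$ gives an embedding $\chi:K_j\to\Omega$, and
$$\epsilon_\chi\Big(\sum_iw_i\cdot z_i\Big)=(1\otimes\chi)(w_j)\otimes\epsilon_\chi z_j.$$
The values of the function $(1\otimes\chi)(w_j)$ are conjugates of $w_j$, so all have valuation $v(w_j)$. As $\chi$ runs through the orbit, the functions $\epsilon_\chi z_j$ are $\Gamma$-conjugate. They therefore have a common valuation, which must be $v(z_j)$. This proves (8).

Since $v_{LK_j}=pe_jv$, equation (8) gives
$$\mathfrak p_F^h=\bigoplus_j\mathfrak p_{LK_j}^{h_j}\cdot z_j.$$
The associated order is the product of the associated orders of the summands. The minimal number of generators is therefore the maximum of theirs.

If $F/K$ is totally ramified and abelian, then $K$ contains the $m$-th roots of unity, and $L'=K(\varpi)$ with $\varpi^m$ a uniformizer of $K$. For the classical structure we may take $K_j=K$ and $z_j=\varpi^j$ for $0\le j<m$. Then $v_F(z_j)=jp$, which gives the last formula. ∎
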